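\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Ricci-degenerate three-manifolds]{Three-dimensional Ricci-degenerate manifolds satisfying a Ricci--Hessian equation with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local classification of the three-dimensional Riemannian manifolds with a double Ricci eigenvalue that carry a solution $f$ of
\[ \nabla df=\psi Rc+\phi g. \]
For coefficients depending only on $f$, Shin found a necessary form of the metric and solved the equation in three special cases. We solve it for all such coefficients, and also when $\phi$, or both $\psi$ and $\phi$, are arbitrary functions on the manifold.

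In Shin's setting, $\nabla f$ turns out to be a Ricci eigenvector unless the space is a gradient Ricci soliton, a quasi Einstein manifold, a $V$-static space or the conformal dual of a $V$-static space. We also prove that a closed solution with $\psi=\psi(f)$ is locally conformally flat unless $\psi$ has a zero with slope in $\{0,-1,-\frac13,-\frac14,-\frac15,\dots\}$. Each of these exceptions occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,g)$ be a Riemannian manifold with Ricci tensor $Rc$, and let $f,\psi,\phi$ be smooth functions on $M$ such that
\begin{equation}\label{main}
\nabla df=\psi Rc+\phi g.
\end{equation}
We call $(M,g,f)$ a \emph{degenerate solution} if, at every point, $\psi\ne0$ and the Ricci eigenvalues satisfy $\lambda_1\neq\lambda_2=\lambda_3$. Such solutions have so far been classified one equation at a time.

The choice $\psi=-1$ gives the \emph{gradient almost Ricci solitons} \cite{PRRS}, which are gradient Ricci solitons if $\phi$ is constant. Catino, Mantegazza and Mazzieri \cite{CMM} treated the complete steady Ricci-degenerate solitons. Shin \cite{Sh} obtained the local classification for every constant $\phi$.

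The choice $\psi=f/m$, with $\phi$ a constant multiple of $f$, gives the \emph{$m$-quasi Einstein manifolds}. For integers $m>1$ the degenerate ones were classified by Kim and Shin \cite{KS}.

The choice $\psi=f$ gives the \emph{static perfect fluids}. The degenerate vacuum solutions go back to Levi-Civita, see \cite{JEK}, and the degenerate fluids to Barnes \cite{Ba}. This class contains the \emph{$V$-static spaces}, where $\phi+\frac R2f$ and the scalar curvature $R$ are constant, and, after a translation of $f$, the critical point metrics. Both were treated in \cite{Sh}.

For general $\psi(f)$ and $\phi(f)$, the closest earlier result is \cite[Theorem 1]{Sh}. It states that, where $\nabla f$ does not lie in the $\lambda_1$-eigenspace,
\[ g=g_{11}(x_1,x_3)dx_1^2+g_{33}(x_1,x_3)\{v(x_3)dx_2^2+dx_3^2\}. \]
This necessary condition leaves two functions of two variables undetermined, and it does not say which equations have solutions. We replace it by necessary and sufficient conditions, the first of which assumes no relation between the coefficients and $f$. A function $\eta$ on a surface $(\Sigma,\tilde g)$ is \emph{concircular} if $\tilde\nabla d\eta=\rho(\eta)\tilde g$ for some function $\rho(\eta)$ on $\Sigma$.

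\begin{thm}\label{t1}
Every point of a degenerate solution has a neighborhood $I\times\Sigma$ on which
\begin{equation}\label{form}
g=\frac{\Lambda^2dx^2+\tilde g}{w^2},\qquad f=\frac vw,\qquad v_x=q(x)\Lambda,\qquad w_x=-h(x)\Lambda .
\end{equation}
Here $\tilde g$ is a metric on the surface $\Sigma$, and $\Lambda>0$, $v$ and $w>0$ are concircular on $(\Sigma,\tilde g)$ for each $x\in I$. Conversely, all such data give a degenerate solution on the set where neither $Rc$ nor $\nabla df$ is a multiple of $g$.
\end{thm}

For the next statements we put $\bar g=dx^2+Q^{-1}dy^2+Q\,dt^2$, where $Q=Q(y)>0$. Given functions $b(x)$ and $c(x)>0$, and constants with $\alpha\delta\ne\beta\gamma$, consider
\begin{equation}\label{model}
g=\frac{\bar g}{c^2(\gamma z+\delta)^2},\qquad f=\frac{\alpha z+\beta}{\gamma z+\delta},\qquad\text{where } z=\frac{y+b}{c}.
\end{equation}
The letters $A,B,C,j,m$ denote real constants, with $C,j,m\neq0$.

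\begin{thm}\label{t2}
Let $(M^3,g,f)$ be a degenerate solution with $\psi=\psi(f)$ and $\phi$ arbitrary, and put $U=\exp(-\int df/\psi)$. Near each point of an open dense subset, one of the following holds.

{\rm(i)} $g=dx^2+r(x)^2\tilde g$ and $f=f(x)$, where $\tilde g$ has constant curvature $\kappa$ and $r^2f''-rr'f'=\psi(f)(r'^2-rr''-\kappa)$.

{\rm(ii)} $g=\ell(f)^2dx^2+Q(f)^{-1}df^2+Q(f)dt^2$, where $\ell>0$ is affine and $\ell^3(Q/\ell^2)'=CU$.

{\rm(iii)} $\psi=f_0-f$ for a constant $f_0$, and \eqref{form} holds with $\tilde g$ of constant curvature, subject to the ordinary differential equation $\D(v)=f_0\D(w)$. The operator $\D$ is defined in \eqref{D}.

{\rm(iv)} $(g,f)$ is given by \eqref{model} and a row of the following table, and $(\gamma z+\delta)U(f)$ is a constant multiple of $F(z)$.
\[
\begin{array}{c|l|l|l}
 &\frac12Q'(y)& b,\ c&F(z)\\[2pt]\hline
1&Cy^2+A& b''=Cb^2+A-Bc^2,\ \ c''=2Cbc&Cz^2+B\\
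2&Cy^j+Ay,\ j\ne1& b=0,\ \ c''=Bc^j-Ac&Cz^j+Bz\\
3&Cy\ln y+Ay& b=0,\ \ c''=(B-A-C\ln c)c&Cz\ln z+Bz\\
4&Ce^{jy}+A& c=1,\ \ b''=A-Be^{-jb}&Ce^{jz}+B
\end{array}
\]
Conversely, each of these spaces satisfies \eqref{main} for some $\phi$.
\end{thm}

In the setting of \cite{Sh} the list is as follows.

\begin{thm}\label{t3}
Let $(M^3,g,f)$ be a degenerate solution with $\psi=\psi(f)$ and $\phi=\phi(f)$. Near each point of an open dense subset, either {\rm(i)} or {\rm(ii)} of Theorem \ref{t2} holds, or an affine change of $f$ gives one of the following.

{\rm(a)} $g=\bar g$ and $f=y+b$, with $\frac12Q'=Ce^y+A$ and $b''=A$. Here $\psi=-1$ and $\phi=A$.

{\rm(b)} $g=c^{-2}\bar g$ and $f=y/c$, with $\frac12Q'=Cy^{-m}+Ay$ and $c''=-Ac$. Here $\psi=f/m$ and $\phi=\{(m+2)(c'^2+Ac^2)\}f/m$.

{\rm(c)} $g=y^{-2}\bar g$ and $f=c/y$, with $\frac12Q'=Cy^{m+1}+Ay$ and $c''=-Ac$. Here $\psi=f/m$ and $\phi=\{(m+2)(Q-Ay^2)-2Cy^{m+2}\}f/m$.

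{\rm(d)} $g=(y+b)^{-2}\bar g$ and $f=c/(y+b)$, with $\frac12Q'=Cy^2+A$, $b''=Cb^2+A$ and $c''=2Cbc$. Here $\psi=f$ and $\phi=\{cb''-b'c'\}-\{\frac R2\}f$.

{\rm(e)} $g=c^{-2}\bar g$ and $f=(y+b)/c$, with $Q,b,c$ as in {\rm(d)}. Here $\psi=-f/2$ and $\phi=\{cb''-b'c'\}$.

\noindent All these spaces are solutions, and the expressions in braces are constant. The same list results if $\phi$ is arbitrary and $\psi$ is affine in $f$ with $\psi'\ne-1$.
\end{thm}

In particular, $\psi''=\phi''=0$ wherever $\nabla f$ is not a Ricci eigenvector. The families (a) and (d) appear in \cite{Sh}, and (b) and (c) for integers $m>1$ in \cite{KS}. The case $\psi=f$ is essentially that of \cite{Ba}. The family (e) is the image of (d) under the duality $(g,f)\mapsto(f^{-2}g,1/f)$ of Maschler \cite{Ma}; see also \cite{Ca}. The main content of Theorem \ref{t3} is that no other equation has such solutions.

Our global result allows points where $\psi=0$ or $\lambda_1=\lambda_2=\lambda_3$, and it assumes no analyticity. Put
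\[ \mathcal S=\{0\}\cup\{-1/j:\ j=1,3,4,5,\dots\}. \]

\begin{thm}\label{t4}
Let $(M^3,g)$ be compact and connected, with at most two distinct Ricci eigenvalues at each point. Let $f$ be a nonconstant solution of \eqref{main} with $\psi=\psi(f)$ and $\phi$ arbitrary. If $\partial M\neq\emptyset$, assume that $\psi=0<\psi'$ on $\partial M$. If $\psi'\notin\mathcal S$ at every zero of $\psi$ in $f(M)$, then $g$ is locally conformally flat.

For each $k\in\mathcal S$ the conclusion fails for a closed example in which $\psi$ has a single zero, of slope $k$.
\end{thm}

The condition on the zeros holds whenever $\psi$ has none, as for almost Ricci solitons, and for $\psi=f/m$ with $m>0$. We do not determine which of the local models extend to complete noncompact manifolds.

\medskip
As in \cite{CMM,KS,Sh}, which build on Derdzi\'nski's work on Codazzi tensors \cite{De}, we start from the umbilic foliation tangent to the double eigenspace. We obtain it directly from the Ricci identity. Both $f$ and the lapse function are concircular on the leaves, and this turns the evolution across the leaves into the linear system in \eqref{form}. The condition $\psi=\psi(f)$ then becomes an elementary functional equation.

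Section 2 develops this structure and proves Theorem \ref{t1}. Sections 3 and 4 impose the conditions $\psi=\psi(f)$ and $\phi=\phi(f)$ in turn. Section 5 treats compact manifolds.

\section{Degenerate solutions with arbitrary coefficients}

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and write $\equiv$ for equality of symmetric tensors modulo multiples of the metric. If $g=w^{-2}\bar g$, then
\begin{equation}\label{conf}
w\nabla d(\zeta/w)\equiv\bar\nabla d\zeta-(\zeta/w)\bar\nabla dw,\qquad Rc\equiv\overline{Rc}+w^{-1}\bar\nabla dw .
\end{equation}
The first formula holds in every dimension and the second in dimension three. The next lemma is classical; compare \cite{Ta}.

\begin{lemma}\label{conc}
Let $\eta$ be concircular on a connected surface with Gauss curvature $\kappa$.

{\rm(i)} $d\rho(\eta)=-\kappa\,d\eta$ and $d\kappa\wedge d\eta=0$. If $\eta$ vanishes on a nonempty open set, then $\eta=0$.

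{\rm(ii)} Near a point where $d\eta\ne0$ we have $\tilde g=Q^{-1}d\eta^2+Q\,dt^2$ with $Q=Q(\eta)$. For every metric of this form $\eta$ is concircular, $\rho(\eta)=\frac12Q'$ and $\kappa=-\frac12Q''$.

{\rm(iii)} Near such a point, a concircular $\zeta$ with $d\zeta\wedge d\eta=0$ is affine in $\eta$.
\end{lemma}

\begin{proof}
The first formula is the Ricci identity, and the second is its exterior derivative. Thus $(\eta,d\eta,\rho(\eta))$ solves a linear homogeneous ODE along each curve, which gives (i). Since $d|\nabla\eta|^2=2\rho(\eta)d\eta$, we have $|\nabla\eta|^2=Q(\eta)$ with $Q'=2\rho(\eta)$. Then $*d\eta/Q$ is closed, and we call it $dt$. The rest of (ii) is a direct computation. Finally, if $d\zeta=a\,d\eta$, then $da\otimes d\eta$ is a multiple of $\tilde g$ of rank at most one, so $da=0$.
\end{proof}

For a degenerate solution let $E_1$ be a unit $\lambda_1$-eigenfield and $\theta$ its dual form. The letters $X,Y$ always denote vectors orthogonal to $E_1$. We write
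\[ Rc=\lambda_2g+\sigma\theta^2,\qquad \nabla df=\mu g+\nu\theta^2,\qquad p=E_1f, \]
so that $\nu=\psi\sigma\ne0$ and $\mu=\psi\lambda_2+\phi$. Put $K=\lambda_1/2$ and $L=\lambda_2-K$. Then $\sigma=K-L$, and in dimension three we have, for all $Z$,
\begin{equation}\label{curv}
\begin{aligned}
R(X,Y)Z&=L(\langle Y,Z\rangle X-\langle X,Z\rangle Y),\\
R(E_1,X)Z&=K(\langle X,Z\rangle E_1-\langle E_1,Z\rangle X).
\end{aligned}
\end{equation}

\begin{lemma}\label{str}
Locally $\theta=N\,dx$ with $N>0$, and there are functions $h(x)$ and $q(x)$ such that
\begin{gather}
\nabla_XE_1=hX,\qquad p=hf+q,\label{s1}\\
X\mu=-L\,Xf,\qquad E_1\mu=h\nu-Kp,\qquad X(N\nu)=-N\sigma Xf,\label{s2}\\
XK=-\sigma X\ln N,\qquad E_1L=2h\sigma,\qquad X(N\sigma)=-N\,XL.\label{s3}
\end{gather}
The leaves $\{x=\mathrm{const}\}$ have Gauss curvature $L+h^2$, and $f$ and $N$ are concircular on them. The metric $g$ is locally conformally flat if and only if $L$ is constant on the leaves.
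\end{lemma}

\begin{proof}
The exterior covariant derivative of $S=\mu\,\mathrm{Id}+\nu\,\theta\otimes E_1$ is given by
\begin{equation}\label{dS}
\begin{aligned}
d^\nabla S(X,Y)&=(X\mu)Y-(Y\mu)X+\nu\,d\theta(X,Y)E_1,\\
d^\nabla S(E_1,X)&=(E_1\mu)X-\nu\nabla_XE_1+\{\nu\langle\nabla_{E_1}E_1,X\rangle-X\mu-X\nu\}E_1 .
\end{aligned}
\end{equation}
By the Ricci identity, $d^\nabla S=R(\cdot,\cdot)\nabla f$. Comparing the first lines of \eqref{curv} and \eqref{dS} gives $X\mu=-L\,Xf$ and $d\theta(X,Y)=0$. Hence $\theta=N\,dx$ and $\langle\nabla_{E_1}E_1,X\rangle=-X\ln N$. The second lines give $\nabla_XE_1=hX$ for a function $h$, and the rest of \eqref{s2}. From $0=R(X,Y)E_1=(Xh)Y-(Yh)X$ we get $h=h(x)$. Also $Xp=\nabla df(X,E_1)+hXf=hXf$, which proves \eqref{s1}.

The Einstein tensor is $-Kg+\sigma\theta^2$. The vanishing of its divergence gives the first two formulas of \eqref{s3}, and the third follows from $\sigma=K-L$.

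Let $\nabla^\top$ denote the connection and the gradient of the leaves. The Gauss equation gives their curvature. The Gauss formula and the Riccati equation give, on each leaf,
\[ \nabla^\top df=(\mu-hp)g,\qquad \nabla^\top dN=-(K+E_1h+h^2)Ng. \]
Finally, the Schouten tensor is $\frac L2g+\sigma\theta^2$. By \eqref{dS} and \eqref{s3}, its exterior derivative, the Cotton tensor, has components $\frac12\{(XL)Y-(YL)X\}$ and $\frac12(XL)E_1$.
\end{proof}

Now take any data as in \eqref{form}, and let $\kappa$ be the curvature of $\tilde g$. A constant linear combination $\eta$ of $v$ and $w$ satisfies $\eta_x=\epsilon(x)\Lambda$ for some $\epsilon$. We define
\begin{equation}\label{D}
\D(\eta)=\epsilon'+\tilde g(\tilde\nabla\Lambda,\tilde\nabla\eta)-\Lambda\rho(\eta)-\eta\rho(\Lambda)-\kappa\Lambda\eta .
\end{equation}
By Lemma \ref{conc}(i), the differential of $\D(\eta)$ along $\Sigma$ is $-\Lambda\eta\,d\kappa$.

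\begin{lemma}\label{conv}
For the data \eqref{form}, put $N=\Lambda/w$ and $\theta=N\,dx$. Then $Rc\equiv\sigma\theta^2$ and $\nabla df\equiv\nu\theta^2$, where
\[ N\sigma=\D(w),\qquad N\nu=\D(v)-f\D(w). \]
Moreover $X(N\nu)=-N\sigma Xf$.
\end{lemma}

\begin{proof}
The slices of $\bar g=\Lambda^2dx^2+\tilde g$ are totally geodesic, and
\[ \overline{Rc}\equiv-\Lambda\{\rho(\Lambda)+\kappa\Lambda\}dx^2,\qquad
\bar\nabla d\eta=\rho(\eta)\tilde g+\Lambda\{\epsilon'+\tilde g(\tilde\nabla\Lambda,\tilde\nabla\eta)\}dx^2 . \]
Thus $\bar\nabla d\eta+\eta\overline{Rc}\equiv\Lambda\D(\eta)dx^2$. By \eqref{conf}, $Rc\equiv N\D(w)dx^2$ and $\nabla df+fRc\equiv N\D(v)dx^2$. The last claim follows from $X\D(v)=fX\D(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $(\Sigma,\tilde g)$ be a piece of the leaf $x=0$ through the given point. The flow of $NE_1$ gives $g=N^2dx^2+g_x$ on $I\times\Sigma$, with $\partial_xg_x=2hNg_x$. Hence $g_x=w^{-2}\tilde g$, where $w_x=-hNw$ and $w=1$ at $x=0$. With $\Lambda=Nw$ and $v=fw$, the formulas \eqref{form} follow from $f_x=N(hf+q)$.

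Let $H$ be the trace-free Hessian of $\tilde g$. Since $N$ and $f$ are concircular for $g_x$, \eqref{conf} gives $H\Lambda=N\,Hw$ and $Hv=f\,Hw$. Therefore $\partial_x(Hw)=-hN\,Hw$. As $Hw=0$ at $x=0$, we obtain $Hw=H\Lambda=Hv=0$. The converse follows from Lemma \ref{conv} with $\psi=\nu/\sigma$.
\end{proof}

\section{Degenerate solutions with $\psi=\psi(f)$}

The statements of this section and the next are local. The function $U$ satisfies $\psi U'=-U$ and $\psi^2U''=(1+\psi')U$. Since $\nu=\psi\sigma$, formulas \eqref{s2} and \eqref{s3} give a function $s(x)\neq0$ with
\begin{equation}\label{sU}
N\nu=sU,\qquad N\sigma=-sU',\qquad N\,XL=sU''Xf .
\end{equation}
Conversely, for data \eqref{form} with $\nabla^\top f\ne0$, the first of these equations implies $\nu=\psi\sigma$ by Lemma \ref{conv}. It therefore implies \eqref{main} for some $\phi$.

In the next three lemmas we assume $\nabla^\top f\neq0$. Then $x$ and $f$ are independent, and we let $(x,f)$ range over a rectangle.

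\begin{lemma}\label{lapse}
If $\psi'\neq-1$, then $x$ can be chosen so that $N=\ell(f)$ for an affine function $\ell$.
\end{lemma}

\begin{proof}
By \eqref{sU}, the curvature of a leaf has no critical point. Lemma \ref{conc} then gives $N=n_1(x)f+n_0(x)$. By \eqref{sU} and \eqref{s3}, $L$ is a function of $(x,f)$ with
\[ L_f=sU''/N,\qquad L_x=NE_1L-NpL_f=-s(2hU'+pU''). \]
Since $p=hf+q$, equality of the mixed derivatives means
\begin{equation}\label{key}
pU'''+\{3h+s^{-1}\partial_x(s/N)\}U''=0.
\end{equation}
Suppose that, on some interval, $n_1\neq0$ and $a=-n_0/n_1$ has $a'\neq0$. Then the expression in braces is a rational function of $f$ with a double pole at $a(x)$. So $p(x,\cdot)$ is not the zero function, and $U'''/U''$ is the restriction of a rational function with a pole at $a(x)$. That rational function is independent of $x$ and has finitely many poles, a contradiction. Hence $[n_0:n_1]$ is constant, and a reparametrization of $x$ finishes the proof.
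\end{proof}

\begin{lemma}\label{normal}
Suppose that $N=\ell(f)$ with $\ell$ affine.

{\rm(i)} If $p$ vanishes identically, then case {\rm(ii)} of Theorem \ref{t2} holds.

{\rm(ii)} Let $\hat\ell$ be any affine function linearly independent of $\ell$. After reparametrizing $x$, the pair $(g,f)$ has the form \eqref{model} with $z=\hat\ell(f)/\ell(f)$ and $\gamma z+\delta=1/\ell(f)$. Moreover $p/\ell$ is a nonzero constant multiple of $b'-c'z$.

{\rm(iii)} A pair \eqref{model} satisfies \eqref{main} for some $\phi$, with $\sigma\ne0$, if and only if
\begin{equation}\label{fe}
\F(x,z):=\tfrac12Q'(cz-b)+c''z-b''=\hat s(x)F(z)
\end{equation}
for a function $\hat s\neq0$, where $F=(\gamma z+\delta)U(f)$.
\end{lemma}

\begin{proof}
(i) Here $h=q=0$, so $f$ and the metric of the leaves do not depend on $x$. Lemma \ref{conc}(ii) gives the stated form of $g$. For any metric of that form,
\begin{equation}\label{pzero}
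\mu=\tfrac12Q',\qquad K=-\frac{\ell'Q'}{2\ell},\qquad \nu=\frac{\ell'Q}{\ell}-\frac{Q'}2=-\frac{\ell^2}2\Big(\frac Q{\ell^2}\Big)'.
\end{equation}
So $N\nu=sU$ is equivalent to $\ell^3(Q/\ell^2)'=CU$.

(ii) Write $\ell=\ell_1f+\ell_0$. In \eqref{form} we have $\Lambda=\ell_1v+\ell_0w$, so $\Lambda_x=(\ell_1q-\ell_0h)\Lambda$. Thus $\Lambda=c(x)\Lambda_0$, where $c>0$ and $\Lambda_0$ is concircular on $\Sigma$. Take $\Lambda_0^{-2}\tilde g$, $v/\Lambda_0$, $w/\Lambda_0$ and $c\,dx$ as the new $\tilde g$, $v$, $w$ and $dx$. By \eqref{conf} these are again data \eqref{form}, now with $\Lambda=1$ and $w\ell(f)=c$.

The $x$-derivative of $w\hat\ell(f)$ depends only on $x$. Hence $w\hat\ell(f)=y+b(x)$, where $y$ is concircular on $\Sigma$ and $dy\ne0$. Lemma \ref{conc}(ii) now gives \eqref{model}. The last claim follows from $p=wf_x$ and $z_x=(b'-c'z)/c$.

(iii) We have $v=\alpha(y+b)+\beta c$ and $w=\gamma(y+b)+\delta c$. By \eqref{D}, $\D(c)=\F_z$ and $\D(y+b)=z\F_z-\F$. Lemma \ref{conv} gives $N\nu=-(\alpha\delta-\beta\gamma)\F/(\gamma z+\delta)$, and we compare this with \eqref{sU}.
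\end{proof}

The construction leaves us free to replace $z$ by $\pm z+z_0$, to move a constant from $b$ to $y$, and to multiply $c$ by a positive constant. Also, $F$ matters only up to a constant factor.

\begin{lemma}\label{table}
Suppose that $\psi'\ne-1$ and $p\ne0$. Up to these normalizations, every solution of \eqref{fe} is in the table of Theorem \ref{t2}. Conversely, every row solves \eqref{fe}.
\end{lemma}

\begin{proof}
Since $F=U/\ell$ and $z=\hat\ell/\ell$, the function $F''(z)$ is a nonzero constant multiple of $\ell^3U''(f)$. So $F''\neq0$. Two $z$-derivatives of \eqref{fe} give $c^2Q'''(y)=2\hat sF''(z)$. Taking the logarithmic $x$-derivative at fixed $y$, we find that
\[ \xi=(b'-c'z)F'''(z)/F''(z) \]
depends only on $x$. Recall that $b'-c'z\ne0$.

If $\xi$ has a zero, then $F$ and $Q'$ are quadratic. We normalize them as in row 1. Then
\[ \F=Cc^2z^2+(c''-2Cbc)z+Cb^2+A-b'', \]
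so \eqref{fe} is equivalent to the equations of that row.

Otherwise $b'-c'z=\xi F''/F'''$, so the direction of $(b',c')$ is constant. Suppose first that $c'\ne0$. We normalize $b=0$ and $z>0$, and put $G(y)=y(Q'/2y)'$. By \eqref{fe}, $G(cz)=(\hat s/c)\,z(F/z)'$. Differentiating in $x$ shows that $yG'$ is a constant multiple of $G$. As $Q'''\ne0$, it follows that $\frac12Q'$ is as in row 2 or row 3. Accordingly
\[ \F=c^j\Big\{Cz^j+\frac{c''+Ac}{c^j}z\Big\}\quad\text{or}\quad
\F=c\Big\{Cz\ln z+\Big(\frac{c''}c+A+C\ln c\Big)z\Big\}, \]
and \eqref{fe} says that the coefficient of $z$ in the braces is a constant $B$.

Suppose finally that $c'=0$, and normalize $c=1$. Differentiating $Q''(z-b)=2\hat sF'(z)$ in $x$ gives $Q'''=jQ''$ for a constant $j\neq0$. So $\frac12Q'=Ce^{jy}+A$ and $\F=e^{-jb}\{Ce^{jz}+e^{jb}(A-b'')\}$, which gives row 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
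Near each point of an open dense set, each of $\nabla^\top f$, $p$ and $1+\psi'$ vanishes either identically or nowhere.

If $\nabla^\top f=0$, then $p\ne0$ because $\nu\ne0$. Since $p=f_x/N$ is constant on the leaves, so is $N$, and $g$ is a warped product. Its fibers have constant curvature by \eqref{sU}. The equation in (i) is $\nu=\psi\sigma$.

If $\psi=f_0-f$, the leaves again have constant curvature by \eqref{sU}. By Lemma \ref{conv}, $\nu=\psi\sigma$ is equivalent to $\D(v)=f_0\D(w)$, and both sides depend only on $x$. This is (iii).

In the remaining cases Lemmas \ref{lapse}--\ref{table} give (ii) or (iv). In each case the final equations were shown to be equivalent to $\nu=\psi\sigma$, which proves the converse.
\end{proof}

\section{Degenerate solutions with $\psi=\psi(f)$ and $\phi=\phi(f)$}

In the lemmas of this section we continue to assume $\psi=\psi(f)$ and $\nabla^\top f\neq0$.

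\begin{lemma}\label{affine}
Let $\phi=\phi(f)$. Then $N=n_1(x)f+n_0(x)$. If $p$ vanishes identically, then $[n_0:n_1]$ is constant. If $p\ne0$, then $\psi$ is affine.
\end{lemma}

\begin{proof}
Define $\tau$ and $\omega$ by
\begin{equation}\label{tau}
\nu\tau=(1+2\psi')K+\phi',\qquad \omega=\psi'p-h\psi .
\end{equation}
Insert $\mu=\psi(K+L)+\phi$ into the first two formulas of \eqref{s2}. Using \eqref{s3} and the relation $\psi XL=(1+\psi')\sigma Xf$ from \eqref{sU}, we obtain
\begin{equation}\label{dK}
X\ln N=\tau Xf,\qquad \psi\,dK+\nu\tau\,df=\sigma\omega\,\theta .
\end{equation}
By Lemma \ref{conc}(iii), $N=n_1f+n_0$ and $\tau=n_1/N$. If $p$ vanishes identically, then $h=\omega=0$. So $E_1$ annihilates $f$, $K$, $L$, and hence $\tau$. Thus $[n_0:n_1]$ is constant.

Multiplied by $\psi/U$, the second equation of \eqref{dK} becomes
\[ d\Big(\frac{\psi^2K}U+\int\frac{\psi\phi'}U\,df\Big)=s\,\omega\,dx. \]
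Hence $\omega$ depends only on $x$. By \eqref{s1}, $0=X\omega=\psi''p\,Xf$.
\end{proof}

\begin{lemma}\label{two}
Let $p\ne0$, and let $\psi$ be affine with slope $k$. If $k=-1$, assume also that $\phi=\phi(f)$. Then $x$ can be chosen so that $N=1$ or $N=|\psi|$.

If $\psi=-f$, then $K$ is constant and $q=0$ in the first case, and $h=0$ in the second.
\end{lemma}

\begin{proof}
Let $k\ne-1$, so that $N=\ell(f)$ by Lemma \ref{lapse}. If the claim fails, an affine change of $f$ gives $\ell=f$ and $\psi=kf+l$ with $l\neq0$. Take $z=1/f$. Then $F=zU(1/z)$, and
\[ \frac{F'}F=\frac{lz+k+1}{z(lz+k)},\qquad \frac{F''}F=\frac{k+1}{z^2(lz+k)^2},\qquad \frac{F'''}{F''}=\frac{1-k-3lz}{z(lz+k)} . \]
By Lemma \ref{table}, $F$ is in the table up to an affine change of $z$. For every entry, $F'''/F''$ has at most one pole, counted with multiplicity. This forces $k=1$ or $k=-\frac12$. Then $F$ is a multiple of $z^2/(lz+1)$ or $(lz-\frac12)^2/z$, so it has a simple pole and a double zero. The only rational entry with a simple pole is $Cz^{-1}+Bz$, which has no double zero. This is a contradiction.

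Now let $k=-1$, and translate $f$ so that $\psi=-f$. By \eqref{sU}, $L$ and $N\sigma$ depend only on $x$. Where $n_1\neq0$ we can write $\tau=1/(f-a(x))$ and $\sigma=\sigma_0(x)/(f-a(x))$. Then \eqref{tau} reads
\[ \phi'(f)=L-\frac{a\sigma_0}{(f-a)^2}. \]
If $a\ne0$ on an interval, this forces $a$, $\sigma_0$ and $L$ to be constant there. Then $h=0$ by \eqref{s3}, and $K=L+\sigma$ is a function of $f$. So \eqref{dK} gives $0=\omega=-p$, a contradiction. Thus $n_0n_1=0$, and since $N>0$, one of the two factors vanishes identically.

If $n_0=0$, then $L(x)=\phi'(f)$ is constant, so $h=0$. If $n_1=0$, then $K=\phi'(f)$ and $XK=0$. So $K$ is constant and $0=\omega=-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We treat both sets of hypotheses together, on the open dense set used for Theorem \ref{t2}. If $\nabla^\top f=0$ we have (i). If $p=0$ we have (ii), by Lemma \ref{normal}(i) and either Lemma \ref{affine} or Lemma \ref{lapse}.

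Otherwise $\psi$ is affine, by Lemma \ref{affine} or by hypothesis. After an affine change of $f$, either $\psi=-1$, or $\psi=f/m$ and $f>0$. By Lemma \ref{two}, Lemma \ref{normal} applies with one of the choices
\begin{align*}
\text{(I)}\quad &\ell=1,&&z=f,&&g=c^{-2}\bar g,&&F=e^z\text{ or }z^{-m};\\
\text{(II)}\quad &\ell=f,&&z=1/f,&&g=(y+b)^{-2}\bar g,&&F=z^{m+1}.
\end{align*}
Suppose that $\psi'\neq-1$. Then $F$ is already normalized as in the proof of Lemma \ref{table}, with $B=0$. The function $e^z$ leads to row 4 and to (a). The function $z^j$ with $j\ne2$ leads to row 2 and to (b) or (c). The function $z^2$ leads to row 1 and to (d) or (e).

Suppose that $m=-1$. We have $b'=q$ in (I) and $b'=-h$ in (II), so Lemma \ref{two} allows us to take $b=0$. In (I), equation \eqref{fe} says that $Q'/y$ is constant. Since $K=cc''-c'^2$ is constant, so is $c''/c$, and we get (b). In (II), it says that $\frac12Q'(y)+yc''/c$ is independent of $y$, and we get (c). In both cases $C\neq0$ because $\F\neq0$.

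Conversely, (a)--(e) satisfy \eqref{fe}. It remains to compute $\phi=\mu-\psi(2K-\sigma)$. In (I),
\[ K=cc''-c'^2,\qquad \sigma=cc''+\tfrac12c^2Q'',\qquad \mu=\tfrac12cQ'+c'^2f-b'c'. \]
In (II), with $w=y+b$,
\begin{gather*}
K=w(b''+\tfrac12Q')-Q-b'^2,\qquad \sigma=w(b''-\tfrac12Q'+\tfrac12wQ''),\\
\mu=cb''-b'c'-Kf .
\end{gather*}
Substitution gives the stated values of $\phi$. In (d) we have $\sigma=Cw^3$, and $K-\frac C3w^3$ is constant, so $R=6K-2\sigma$ is constant. The other expressions in braces have zero derivative by the equations for $Q$, $b$ and $c$.
\end{proof}

\begin{remark}
In case (ii), \eqref{pzero} gives $\phi=(Q+\psi Q')\ell'/\ell$. For example, take $\psi=-1$, $\ell=-f$ and $Q=f^2\int_f^{f_0}|r|^{-3}e^r\,dr$ on $f\le f_0<0$, with $t$ of period $4\pi/|Q'(f_0)|$. Since $Q=O(f^2)$, this is a complete Ricci-degenerate almost Ricci soliton on $\mathbb R^3$. It has nonconstant $\phi$ and is not locally conformally flat.
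\end{remark}

\section{Compact Ricci-degenerate manifolds}

We now assume the hypotheses of the first part of Theorem \ref{t4}. The zeros of $\psi$ in $f(M)$ are simple, hence finite in number. Let $T$ be the trace-free Ricci tensor.

\begin{lemma}\label{zeros}
{\rm(i)} At a point where $\psi=0$, the tensors $df$ and $\nabla df$ do not both vanish. In particular $\{\psi\ne0\}$ is dense in $M$.

{\rm(ii)} Let $u$ be a bounded smooth solution of $\psi u'=-u$, not identically zero, on an interval $J\subset f(M)$, which may contain its endpoints. Then $u$ vanishes exactly at the zeros of $\psi$ in $J$, and there $u'=0\ne u''$. It is unique up to a constant factor. Moreover $\bar J$ contains no zero of $\psi$ of positive slope.
\end{lemma}

\begin{proof}
(i) Write $\nabla df=\psi T+\chi g$. Taking the divergence gives
\[ 2\,d\chi=(\psi'T-Rc)(\nabla f,\cdot)+\tfrac16\psi\,dR. \]
If $\psi(f_0)=0$, then $(f-f_0,df,\chi)$ therefore solves a linear homogeneous ODE along each curve. A zero of this triple would make $f$ constant.

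(ii) On the two sides of a zero $f_0$ of $\psi$ we have $u=a_\pm|f-f_0|^jG(f)$. Here $j=-1/\psi'(f_0)$, and $G>0$ is smooth across $f_0$. Suppose that one of the constants $a_\pm$ is nonzero. Boundedness gives $j>0$. If $f_0\in J$, smoothness makes $j$ an integer, so $j=2$ by hypothesis. If $f_0$ is interior to $J$, it follows that $a_+=a_-$. All the claims follow.
\end{proof}

Let $\Omega$ be the set of interior points near which $T=\sigma(\theta^2-\frac13g)$ for a smooth unit form $\theta$, with $\sigma\ne0$ on a dense subset. It contains every interior point where $T\ne0$. By Lemma \ref{zeros}(i) and continuity, Lemma \ref{str} holds on $\Omega$.

\begin{lemma}\label{ext}
Let $P$ be an interior point with $T(P)=0$. Suppose that, for some $Z\in T_PM$, the tensor $\nabla_ZT$ is a nonzero multiple of $\theta_0^2-\frac13g$ with $|\theta_0|=1$. Then $P\in\Omega$.
\end{lemma}

\begin{proof}
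Extend $Z$ and the unit form $\theta_0$ near $P$, and put $r=\langle T,\theta_0^2\rangle$. Then $Zr\neq0$ at $P$. We claim that $T=0$ on the surface $\{r=0\}$ near $P$.

Otherwise there are points $P_i\to P$ at which $T=\sigma(\theta^2-\frac13g)\ne0$ and $\langle\theta,\theta_0\rangle^2=\frac13$. At $P_i$, the restriction of $\nabla_ZT$ to $\ker\theta$ is a multiple of $g$. So for a limit $\theta_\infty$ of the forms $\theta(P_i)$, the restriction of $\theta_0^2$ to $\ker\theta_\infty$ is a multiple of $g$, hence zero. Thus $\theta_\infty=\pm\theta_0$, contradicting $\langle\theta_\infty,\theta_0\rangle^2=\frac13$.

It follows that $T/r$ extends smoothly and is nonzero at $P$. It has a double eigenvalue, and its simple eigenspace gives the required $\theta$.
\end{proof}

Suppose from now on that $g$ is not locally conformally flat. By Lemmas \ref{str} and \ref{zeros}(i), $(g,f)$ is a degenerate solution with $\nabla^\top L\neq0$ on some open set. There $\nabla^\top f\ne0$ and $\psi'\neq-1$ by \eqref{sU}. We choose a point $P$ in this set near which $N=\ell(f)$, and near which $p$ vanishes identically or nowhere.

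Consider the leaf through $P$ in $\Omega\cap\{\nabla^\top f\neq0\}$. On its universal cover, $E_1$ and $N>0$ extend globally, $h$ is constant, and $N=\ell(f)$ by Lemma \ref{conc}(i). Put $Q=|\nabla^\top f|^2$ and $E_3=\nabla^\top f/\sqrt Q$, and complete the orthonormal frame by $E_2$. By Lemma \ref{conc}(ii), the fields $\partial_f=E_3/\sqrt Q$ and $\partial_t=\sqrt QE_2$ commute, and
\begin{gather}
\nabla_{E_3}E_3=-hE_1,\qquad \nabla_{E_3}E_1=hE_3,\qquad \nabla_{E_3}E_2=0,\label{mer}\\
\nabla_{t}E_1=h\sqrt QE_2,\quad \nabla_{t}E_3=\tfrac12Q'E_2,\quad \nabla_{t}E_2=-h\sqrt QE_1-\tfrac12Q'E_3.\label{par}
\end{gather}
Here a prime denotes $\partial_f$. By \eqref{s2} and \eqref{s3}, the function $u=N\nu$ satisfies $\partial_tu=0$ and
\begin{equation}\label{ode}
u'=-\ell\sigma,\qquad \psi u'=-u,\qquad \ell Q'''=-2u''.
\end{equation}
We call the maximal integral curves of $\partial_f$ \emph{meridians}. Let $(f_-,f_+)$ be the range of $f$ on the meridian through $P$. Since $Q''=-2(L+h^2)$ is bounded, $Q$ and $Q'$ have limits at $f_\pm$. Since $u$ is bounded, Lemma \ref{zeros}(ii) shows that $[f_-,f_+]$ is disjoint from $f(\partial M)$.

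\begin{lemma}\label{ends}
We have $Q(f_\pm)=0$ and $|Q'(f_-)|=|Q'(f_+)|$.
\end{lemma}

\begin{proof}
Suppose that $Q(f_+)>0$. Then the meridian reaches an interior point $P_+$ within finite length, and $P_+\notin\Omega$ by maximality. The ODE \eqref{mer} continues the curve and its frame smoothly past $P_+$. Hence $\sigma=\frac32T(E_1,E_1)$ and $u=\ell\psi\sigma$ are smooth functions of $f$ up to $f_+$. They vanish there, because $T(P_+)=0$. By Lemma \ref{zeros}(ii), $u''(f_+)\neq0$, so $\sigma'(f_+)\ne0$ by \eqref{ode}. Lemma \ref{ext} with $Z=E_3$ gives $P_+\in\Omega$, a contradiction. The same argument applies at $f_-$.

The integral curve of $\partial_t$ through $P$ is complete, since $f$, $Q>0$ and $\sigma\ne0$ are constant on it. By \eqref{ode} and Lemma \ref{zeros}(ii), all meridians through this curve carry the same functions $u$ and $Q$. Each ends exactly where $Q$ tends to zero. So the two flows define an immersion $\Gamma:(f_-,f_+)\times\mathbb R\to M$.

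Suppose that $Q'(f_+)\ne0$. As $f\to f_+$ the meridians have finite length, and they converge to one point because $|\partial_t|\to0$. Their frames converge by \eqref{mer}. By \eqref{par}, the limit of $E_1$ is independent of $t$, and the limit of $E_3$ rotates around it with angular speed $\frac12|Q'(f_+)|$. A meridian is determined by these limits through \eqref{mer}. Hence the periods of $\Gamma$ in $t$ are exactly the multiples of $4\pi/|Q'(f_+)|$. The same holds at $f_-$, which proves the lemma unless exactly one of $Q'(f_\pm)$ vanishes.

Say $Q'(f_-)=0\ne Q'(f_+)$. Then $\sqrt Q=O(f-f_-)$, so $(\sqrt Q)'$ is bounded along some sequence $f_i\to f_-$. The curves $\Gamma(f_i,\cdot)$ are closed, their lengths tend to zero, and their curvatures are bounded by \eqref{par}. This is impossible in a compact manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We first derive a contradiction in the situation above. The function $x$ extends, constant on the leaves, to a thin neighborhood of any compact arc of the meridian through $P$. By Lemmas \ref{conc}(i) and \ref{zeros}(ii), the relations $N=\ell(f)$, $p=hf+q$ and $N\nu=s(x)u(f)$ persist there. Consequently \eqref{key} holds along the whole meridian with $u$ in place of $U$. If $p=0$ near $P$, then \eqref{pzero} also holds along it.

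\smallskip
\emph{Case 1: $p=0$ near $P$.} By Lemma \ref{zeros}(ii), $u$ has isolated zeros and does not change sign. So $Q/\ell^2$ is strictly monotone by \eqref{pzero}. As $Q(f_\pm)=0$, the function $\ell$ must vanish at one end, say $f_+$. Since $K$ is bounded, \eqref{pzero} gives $Q'(f_+)=0$. Also $u=\ell\nu\to0$, which forces $\psi(f_+)=0$ by \eqref{ode}. Thus $|df|^2=Q$, $\mu=\frac12Q'$ and $\nu=\psi\sigma$ all tend to zero. An accumulation point of the meridian contradicts Lemma \ref{zeros}(i).

\smallskip
\emph{Case 2: $p(P)\ne0$.} We claim that $u''$ has no zero in $(f_-,f_+)$. Along the meridian, \eqref{key} reads
\[ (hf+q)u'''+\Big(3h+\frac{s'}{s\,\ell}\Big)u''=0, \]
where $h$, $q$ and $s'/s$ are constants. The function $p=hf+q$ has at most one zero $f_*$ in $(f_-,f_+)$. On the component $J$ of $\{p\neq0\}$ containing $f(P)$, the function $u$ is analytic and $u''\ne0$. By Lemma \ref{table} and analyticity, $F=u/\ell$ is a multiple of an entry of the table on all of $J$. In rows 2 and 3, $z$ stays positive on $J$ because it is proportional to $p/\ell$.

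Suppose that $f_*$ exists and $u''(f_*)=0$. Then $F''$ tends to zero at a finite value of $z$. This happens only in row 2, with $j>2$ and $z=0$, and there $F$ tends to zero too. So $u(f_*)=u''(f_*)=0$, contradicting Lemma \ref{zeros}(ii). Hence $u''(f_*)\neq0$, and the linear equation shows that $u''\ne0$ beyond $f_*$ as well. This proves the claim.

By \eqref{ode}, $QQ'''$ has no zero in $(f_-,f_+)$. We now integrate between the two ends, as Chen, Lu and Tian \cite{CLT} do for solitons on the two-sphere. Lemma \ref{ends} gives the contradiction
\[ \int_{f_-}^{f_+}QQ'''\,df=\Big[QQ''-\tfrac12Q'^2\Big]_{f_-}^{f_+}=0. \]

\smallskip
\emph{Sharpness.} Let $Q$ be even and positive on $(-1,1)$, with simple zeros at $\pm1$. For a suitable period of $t$, the metric $dx^2+Q^{-1}df^2+Q\,dt^2$ and the function $f$ are smooth on $S^1\times S^2$. They satisfy $\nabla df=\psi Rc$ whenever $\psi Q''=-Q'$. We use three choices.
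\begin{itemize}
\item $Q'=-\operatorname{sgn}(f)e^{-1/f^2}$ gives $\psi=-f^3/2$, with slope $0$.
\item $Q=2-f^2-f^4$ gives $\psi=-(f+2f^3)/(1+6f^2)$, with slope $-1$.
\item $Q=1-f^{j+1}$, for odd $j\ge3$, gives $\psi=-f/j$.
\end{itemize}
For even $j\geq4$, take
\[ g=r^2dx^2+\frac{dr^2}{1-r^j}+(1-r^j)dt^2,\qquad f=r\cos x,\qquad 0\le r\le1, \]
with $x$ modulo $2\pi$ and $t$ modulo $4\pi/j$. These are smooth on $S^3$. They are given by the formulas of Theorem \ref{t3}(c) with $m=-j$, $y=1/r$, $Q=y^2-y^{2-j}$ and $c=\cos x$. Hence $\nabla df=-\frac1jfRc$.

In all these examples $L$ is nonconstant on the leaves. By Lemma \ref{str}, none of them is locally conformally flat.
\end{proof}

\end{document}
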